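\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pv}{{\rm p.v.}\!}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\mP}{\mathcal P}
\newcommand{\mG}{\mathcal G}
\newcommand{\mT}{\mathcal T}
\newcommand{\mE}{\mathcal E}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mR}{\mathcal R}
\newcommand{\mU}{\mathcal U}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sS}{\mathsf S}
\newcommand{\sE}{\mathsf E}
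\newcommand{\sB}{\mathsf B}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\jx}{\langle\xi\rangle}

\title{Edge Currents at Resonant Frequencies and the Exact Violation of the Bulk Edge Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shallow water waves and cold plasmas are described by first-order systems with bands that remain bounded at large wavenumbers. For such non-elliptic systems, a general bulk-edge correspondence is known when the coefficients are smooth and the frequency avoids the limits of these flat bands. We remove both restrictions for two-dimensional Hermitian first-order systems whose principal part has constant coefficients and constant rank. For any interface profile of bounded variation and any frequency in a gap of both bulks, we prove an exact formula for the edge current, defined with the wavenumber cut-off of a spectral flow calculation. The current is the sum of the bulk-difference invariant, two explicit integrals of the flat-band symbol, and one determinant term for each jump. At resonant frequencies it is in general neither quantized nor conserved along the interface. For equatorial waves, a smooth compactly supported perturbation changes it from $2$ to any real number. At a continuous plasma-vacuum edge, it is the ratio of the cyclotron frequency to the wave frequency.
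\end{abstract}

\section{Introduction}\label{sec:intro}

The eastward Kelvin and Yanai waves are the best known example of topologically protected transport in a continuous medium \cite{DMV}. A bulk invariant predicts their number, but the prediction is fragile. It fails for discontinuous Coriolis parameters \cite{BY}, for some boundary conditions \cite{GJT} and, numerically, for some smooth perturbations \cite{QB}. This paper computes the discrepancy at interfaces, for a class of systems that contains the shallow water and cold plasma models.

\paragraph{Non-elliptic Hamiltonians.}
With $D=-i\nabla$, we consider on $L^2(\Rm^2;\Cm^N)$ the operator
\begin{equation}\label{eq:H}
 H=A_1D_x+A_2D_y+B(y).
\end{equation}
The matrices $A_1,A_2$ are constant and Hermitian. The Hermitian profile $B(y)$ joins a southern bulk $B^S$ to a northern bulk $B^N$. We write $k=(\xi,\zeta)$, $A(k)=\xi A_1+\zeta A_2$, and $\hat H(\xi)=\xi A_1+A_2D_y+B(y)$. The shallow water model with Coriolis parameter $f$ is
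\begin{equation}\label{eq:SW}
 H=\begin{pmatrix}0&D_x&D_y\\ D_x&0&if(y)\\ D_y&-if(y)&0\end{pmatrix}.
\end{equation}
Here $A(k)$ has a kernel, so that one band stays bounded as $|k|\to\infty$. In general, the bounded bands converge to the eigenvalues of the compression of $B(y)$ to $\ker A(k)$. We call these limits the \emph{resonant frequencies}. In a plasma they include the upper hybrid frequency. They vary across the interface and may fill the spectral gap of the bulks.

\paragraph{Edge current observable.}
Let $P(x)$ be smooth, equal to $0$ for $x\le x_1$ and to $1$ for $x\ge x_2$. Let $\varphi$ switch from $0$ to $1$ inside a common gap of the bulks. The edge current is usually defined as $\Tr\,i[H,P]\varphi'(H)$; see \cite{B22,QB}. At resonant frequencies this trace is not defined in general, and we set
\begin{equation}\label{eq:sigma}
 \sigma_I=\lim_{R\to\infty}\ \lim_{Y\to\infty}\ \lim_{\eps\to0}\ \Tr\Big(1_{|D_x|\le R}\,\rho(\eps D_y)\,1_{|y|\le Y}\ i[H,P]\,\varphi'(H)\Big),
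\end{equation}
where $\rho\in C_c^\infty(\Rm)$ is even and $\rho(0)=1$. Each of these traces exists since $i[H,P]=P'(x)A_1$; see \cite[Theorem 4.5]{Simon}. The cut-offs converge strongly to the identity, so \eqref{eq:sigma} is the usual current whenever $i[H,P]\varphi'(H)$ is trace-class.

The order of the limits is that of a spectral flow calculation: one counts the crossings of the branches of $\hat H(\xi)$ for $|\xi|\le R$ and then lets $R$ grow (Theorem \ref{thm:quant}(a)). At resonant frequencies, other ways of removing the cut-offs may give other values. We do not study them.

\paragraph{Bulk-edge correspondence (BEC).}
For elliptic operators, $2\pi\sigma_I$ equals a bulk-difference invariant $I_{BD}$ \cite{B22,QB}; see \cite{B26b} for boundaries and sharp interfaces. For \eqref{eq:SW}, Bal and Yu \cite{BY} proved that $2\pi\sigma_I=2$ when $f'$ is bounded, and that each sufficiently large jump of $f$ changes this value by $\pm1$. For cold plasmas, the correspondence was studied in \cite{QF,FB25}. Frazier and Bal \cite{FB26} obtained jump corrections for transverse magnetic waves by combining asymptotic analysis with simulations.

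The most general non-elliptic result we know of is due to Bal \cite{B26a}. It covers smooth systems of any order, with variable principal part and magnetic fields. It states that $2\pi\sigma_I$ is an integer, equal to a difference of bulk terms plus the integral of a Chern form over a cylinder at infinite wavenumber. An essential hypothesis, (N3) in \cite{B26a}, is that the frequency is not resonant.

\paragraph{Resonances and jumps.}
For operators of the form \eqref{eq:H}, we remove the non-resonance and smoothness hypotheses. We prove that the limit \eqref{eq:sigma} exists and that
\[
 2\pi\sigma_I=I_{BD}+\fA+\fD+\sum_j\pair{\varphi'}{\tau_j},
\]
where each term is computed from finite-dimensional matrices. For smooth non-resonant profiles, this is the field-free formula of \cite{B26a}. The term $\tau_j$ extends the jump corrections of \cite{BY,FB26} to all systems in the class.

The main new phenomenon occurs at resonant frequencies, where $\fA+\fD$ varies continuously with the profile. For instance, add to \eqref{eq:SW} a real symmetric matrix $\sS(y)$ acting on the velocity. This is the type of perturbation found to be destabilizing in \cite{QB} and discussed in \cite{BY}. For smooth coefficients we obtain
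\[
 2\pi\sigma_I=2-\frac1{2\pi}\int_\Rm\int_0^{2\pi}f'(y)\,\varphi'\big(e_\theta\cdot\sS(y)e_\theta\big)\,d\theta\,dy,\qquad e_\theta=(-\sin\theta,\cos\theta).
\]

Several tools in the proof are classical. We use Riccati equations for decaying solutions, as in the theory of Evans functions \cite{AGJ}; the same spaces of solutions appear in \cite{B26b}. We also use the Helffer--Sj\"ostrand formula \cite{DS} and the three-form of the Green's function \cite{EG}. The key step is an identity for the current that is exact at finite cut-off and at complex frequency, where resonances cause no difficulty.

\paragraph{Outline.}
Section \ref{sec:main} states the hypotheses and main results, which are proved in section \ref{sec:proofs}. Section \ref{sec:appli} evaluates the formula for equatorial waves and cold plasmas.

\section{Main results}\label{sec:main}

We assume throughout:
\begin{itemize}
\item[(H1)] The rank of $A(k)$ is positive and independent of $k\in\Rm^2\setminus\{0\}$.
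\item[(H2)] $B$ has bounded variation. It equals $B^S$ near $(-\infty,-y_0]$ and $B^N$ near $[y_0,\infty)$.
\item[(H3)] $\varphi$ is real and smooth, equal to $0$ on the left and to $1$ on the right of a compact interval $I$. This interval does not meet the spectra of $A(D)+B^S$ and $A(D)+B^N$.
\end{itemize}
Let $y_j$ be the jump points of $B$, possibly infinitely many, and $B_j^\pm=B(y_j^\pm)$. Filling each jump by the segment $[B_j^-,B_j^+]$ gives a path $\Gamma$ from $B^S$ to $B^N$. We parametrize it as a Lipschitz map $[0,1]\ni t\mapsto B_t$, with derivative $\dot B$.

\paragraph{Bulk and flat-band terms.}
Let $a=A(k)+B$ be the symbol of $H$ and $k=|k|(\cos\theta,\sin\theta)$. Let $\Pi=\Pi(\theta)$ be the orthogonal projector onto $\ker A(k)$. Let $A^+=A^+(\theta)$ be the inverse of $A(k/|k|)$ on $\Ran(1-\Pi)$, extended by zero. The \emph{flat-band symbol} and its covariant derivative are
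\[
 b=b(B,\theta)=\Pi B\Pi|_{\Ran\Pi},\qquad \nabla_\theta b=\Pi\,\partial_\theta(\Pi B\Pi)\,\Pi .
\]
Functions of $b$ are extended by zero to $\Cm^N$.

For a Hermitian matrix $a$ with eigenvalues $\lambda_n$, and Hermitian $X,Y$ written in an orthonormal eigenbasis of $a$, define the two-form
\begin{equation}\label{eq:Omega}
 \Omega^a_\varphi(X,Y)=-i\sum_{n,l}\kappa(\lambda_n,\lambda_l)X_{nl}Y_{ln},
\end{equation}
where $\kappa(\lambda,\lambda)=0$ and
\[
 \kappa(\lambda,\lambda')=\frac{\varphi(\lambda)-\varphi(\lambda')-\frac12(\lambda-\lambda')(\varphi'(\lambda)+\varphi'(\lambda'))}{(\lambda-\lambda')^2}.
\]
When the spectrum of $a$ avoids $I$, this is the Berry curvature $-i\tr\mP\,d\mP\wedge d\mP$ of $\mP=\varphi(a)$. In general, it mixes curvature and orbital moment, much as the magnetization at positive temperature does \cite{CMT}. With $\mP^{N,S}=\varphi(A(k)+B^{N,S})$ and the orientation $d\xi\wedge d\zeta$, we set
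\begin{align}
 I_{BD}&=\frac i{2\pi}\int_{\Rm^2}\tr\big(\mP^Nd\mP^N\wedge d\mP^N-\mP^Sd\mP^S\wedge d\mP^S\big),\label{eq:IBD}\\
 \fA&=\frac1{2\pi}\int_0^1\!\!\int_0^{2\pi}\fa\,d\theta\,dt,\qquad
 \fa=\Omega^b_\varphi(\Pi\dot B\Pi,\nabla_\theta b)-\im\tr\big(\dot B\,(\partial_\theta\Pi)\,\varphi'(b)\big),\label{eq:A}\\
 \fD&=-\frac1\pi\int_\Rm\ \pv\int_{-\pi/2}^{\pi/2}\tr\big(\varphi'(b)\,BA^+B\big)\frac{d\theta}{\cos\theta}\,dy.\label{eq:D}
\end{align}
Here $B=B_t$ in \eqref{eq:A} and $B=B(y)$ in \eqref{eq:D}. The principal value is the limit of the integrals over $|\theta|<\frac\pi2-\delta$. It exists because the trace changes sign under $\theta\to\theta+\pi$. The integrand in $y$ vanishes in both bulks. The number $I_{BD}$ need not be an integer.

\paragraph{Jump terms.}
By Lemma \ref{lem:normal} below, there is an invertible matrix $T$ such that, on $\Cm^N=\Cm^q\oplus\Cm^{q+r}$,
\begin{equation}\label{eq:normal}
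 T^*A(k)T=\begin{pmatrix}0&d(k)^*\\ d(k)&0\end{pmatrix},\qquad d(k)=\xi d_1+\zeta d_2,\qquad d_2=\begin{pmatrix}1_q\\0\end{pmatrix},
\end{equation}
with $d(k)$ injective for real $k\ne0$. Let $C=T^*(B-z)T$, with blocks $C_{ij}$. For constant $B$ and $\im z>0$, the system
\begin{equation}\label{eq:static}
 d(1,D_y)u+C_{22}\psi_2=0,\qquad d(1,D_y)^*\psi_2=0
\end{equation}
has, for given $u(0)$, exactly one solution that decays as $y\to\pm\infty$. We define $q\times q$ matrices by $d_2^*\psi_2(0)=\mu_\pm(B)u(0)$. The matrix $\mu_+(B')-\mu_-(B)$ has positive definite real part (Lemma \ref{lem:weyl}). Using the principal branch of the logarithm, we may thus define
\[
 \ell(B,B')=\log\det\big(\mu_+(B')-\mu_-(B)\big),\qquad \vartheta=\tr\big((\mu_+-\mu_-)^{-1}d(\mu_++\mu_-)\big).
\]
Here $\ell$ is the logarithm of a Lopatinski determinant and $\vartheta$ is a one-form in $B$. We set
\begin{equation}\label{eq:tau}
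 \tau_j(z)=\ell(B_j^-,B_j^+)-\ell(B_j^+,B_j^-)-\int_{[B_j^-,B_j^+]}\vartheta,
\end{equation}
and
\begin{equation}\label{eq:pair}
 \pair{\varphi'}{\tau_j}=\lim_{\eta\downarrow0}\frac1\pi\int\varphi'(E)\im\tau_j(E+i\eta)\,dE .
\end{equation}

Our main result is the following.

\begin{theorem}[Edge current]\label{thm:main}
Under {\rm(H1)--(H3)}, the limit \eqref{eq:sigma} exists and
\begin{equation}\label{eq:main}
 2\pi\sigma_I=I_{BD}+\fA+\fD+\sum_j\pair{\varphi'}{\tau_j}.
\end{equation}
The series converges absolutely.
\end{theorem}

The theorem gives a necessary and sufficient condition for a BEC. Consider continuous profiles with values in a connected manifold of Hermitian matrices that contains $B^S$ and $B^N$. The current is the same for all of them if and only if the $\theta$-integral in \eqref{eq:D} vanishes on the manifold and the one-form integrated along $\Gamma$ in \eqref{eq:A} is exact. Indeed, holding a profile at a value $B$ over an interval leaves $\fA$ unchanged, and changes $\fD$ in proportion to the length of that interval. Inserting a loop changes $\fA$ by the integral of the one-form over the loop.

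\medskip

We next relate \eqref{eq:main} to spectral flows. Let $\Pi_\xi$ be the Fourier multiplier that projects onto $\ker A(\xi,D_y)$. For $y_*\in\Rm$, consider the step profile equal to $B(y_*^\pm)$ on $\pm(y-y_*)>0$, and its compressions to $\Ran\Pi_1$ and $\Ran\Pi_{-1}$. Let $\mR$ be the union of the spectra of these compressions over all $y_*$. For continuous $B$, this is the set of resonant frequencies. Let ${\rm SF}_R(E)$ be the net number of eigenvalues of $\hat H(\xi)$ that cross $E$ upward as $\xi$ runs from $-R$ to $R$.

\begin{theorem}[Quantization]\label{thm:quant}
Assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[(a)] If $I$ contains no eigenvalue of $b(B(y^\pm),\frac\pi2)$ for any $y$, then $\hat H(\xi)$ has discrete spectrum in $I$, and $2\pi\sigma_I=\lim_{R\to\infty}\int\varphi'(E)\,{\rm SF}_R(E)\,dE$.
\item[(b)] If $I\cap\mR=\emptyset$, then $i[H,P]\varphi'(H)$ is trace-class, and $2\pi\sigma_I$ is the integer ${\rm SF}_R(E)$ for all $E\in I$ and all large $R$.
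\item[(c)] If in addition $I$ contains no eigenvalue of $b(B_t,\theta)$ for any $(t,\theta)$, then $\fD=0$, and $I_{BD}+\fA$ and each $\pair{\varphi'}{\tau_j}$ are integers.
\end{itemize}
\end{theorem}

The last result allows for coefficients that depend on $x$. Locality of the current is known for smooth non-resonant operators \cite{B22,QB,B26a}. It holds here without regularity, smallness or non-resonance.

\begin{theorem}[Locality]\label{thm:local}
Assume {\rm(H1)--(H3)}. Let $V(x,y)$ be bounded, measurable and Hermitian. Assume that $V$ vanishes for $|y|\ge y_0$, and for $x$ in a neighborhood of $[x_1,x_2]$. Then the operator $i[H,P](\varphi'(H+V)-\varphi'(H))$ is trace-class with zero trace. In particular, $\sigma_I[H+V]=\sigma_I[H]$.
\end{theorem}

The current through a cross-section is therefore given by \eqref{eq:main}, evaluated on the profile at that section, as soon as the coefficients are independent of $x$ in a thin strip around it. At resonant frequencies, two sections may carry different currents.

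\section{Derivation of the main results}\label{sec:proofs}

\paragraph{Notation.}
The frequency $z=E+i\eta$, $\eta>0$, lies in a bounded set. We write $F\lesssim G$ when $F\le C\eta^{-n}G$ for some constants $C,n$ independent of $z$, $\xi$, $y$ and the cut-offs. We write $\lesssim_R$ when $C$ may depend on $R$. The inner product $(\cdot,\cdot)$ is linear in its first argument, and $\jx=(1+\xi^2)^{1/2}$.

Let $g\in C_c^\infty(\Rm)$, with almost analytic extension $\tilde g$, and let $F$ be holomorphic on $\Cm\setminus\Rm$ with $|F|\le C|\im z|^{-n}$ locally. We set $\pair gF=\pi^{-1}\int\bar\partial\tilde g\,F\,d^2z$. Functions given for $\eta>0$ are extended by $F(\bar z)=\overline{F(z)}$, and the pairing then agrees with \eqref{eq:pair}. We have \cite[Chapter 8]{DS}
\[
 \pair g{(H-z)^{-1}}=g(H),\qquad \pair g{\partial_zF}=-\pair{g'}F .
\]
We call a pointwise limit in $z$ \emph{tempered} when it comes with a uniform bound $\lesssim1$. By dominated convergence, tempered limits commute with the pairing.

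\paragraph{Normal form.}

\begin{lemma}\label{lem:normal}
Hypothesis {\rm(H1)} implies \eqref{eq:normal} for some $q\ge1$ and $r\ge0$.
\end{lemma}
\begin{proof}
By the canonical form of Hermitian pencils \cite[Theorem 6.1]{LR}, $A(k)$ is congruent to a direct sum of a zero matrix and of blocks of three kinds:
\begin{itemize}
\item off-diagonal blocks as in \eqref{eq:normal}, with $d=\xi(1_n,0)^t+\zeta(0,1_n)^t$ of size $(n+1)\times n$;
\item off-diagonal blocks with $d$ square and $\det d$ a nonzero multiple of $(\zeta+\beta\xi)^n$, $\beta\notin\Rm$;
\item blocks whose determinant is a nonzero multiple of a power of a real linear form in $k$.
\end{itemize}
The third kind loses rank in a real direction and is excluded by (H1). In the first two kinds, $d(k)$ is injective for real $k\ne0$. We collect these blocks, the zero matrix giving zero rows of $d$. A change of basis in $\Cm^{q+r}$ then normalizes $d_2$.
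\end{proof}

\paragraph{Weyl matrices.}
Let $L=T^*(\hat H(\xi)-z)T$. We write $\psi=(u,\psi_2)=(u,p,w)\in\Cm^q\oplus\Cm^q\oplus\Cm^r$.

\begin{lemma}\label{lem:weyl}
For $e\in\Cm^q$, the equation $L\psi=0$ has exactly one $L^2$ solution with $u(y)=e$ on $(y,\infty)$, and exactly one on $(-\infty,y)$. Write $p(y)=M_+(y,\xi)e$ and $p(y)=M_-(y,\xi)e$, respectively. Let $M^0_\pm(B,\xi)$ be these matrices for a constant profile. They are holomorphic in $z$, and:
\begin{itemize}
\item[(i)] $|M_\pm|+|\partial_\xi M_\pm|+|\partial_BM^0_\pm|\lesssim\jx$ and $\re(M_+-M_-)\ge c\eta\jx$. The lower bound also holds when $M_+$ and $M_-$ come from two different profiles.
\item[(ii)] As $y\to+\infty$ or $y\to-\infty$, the matrices $M_\pm$ and $\partial_\xi M_\pm$ converge to those of the corresponding bulk.
\item[(iii)] As $R\to\infty$, $R^{-1}M_\pm(y,R)\to\mu_\pm(B(y^\pm))$ and $R^{-1}M_\pm(y,-R)\to-\mu_\mp(B(y^\pm))$. For constant profiles, the derivatives in $B$ converge as well.
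\end{itemize}
The constants are uniform for uniformly bounded profiles.
\end{lemma}
\begin{proof}
Let $d=d(\xi,D_y)$. Since $\im C=-\eta T^*T$, the second block row of $L\psi=0$ can be solved: $\psi_2=-C_{22}^{-1}(d+C_{21})u$. An $L^2$ solution has $u\in H^1$ because $d_2$ is injective. The first row states that $Q(u,v)=0$ for all test functions $v$, where
\[
 Q(u,v)=\int\Big[\big(C_{22}^{-1}(d+C_{21})u,(d+C_{12}^*)v\big)-(C_{11}u,v)\Big]dy .
\]
For $v=u$, the integrand equals $-2\re(\psi_2,du)-(C\psi,\psi)$, with imaginary part $\eta|T\psi|^2$. Moreover $|u|+|du|\le c^{-1}|\psi|$. Let $\|u\|_\xi^2=\|u'\|^2+\jx^2\|u\|^2$. The injectivity of $d(k)$ and the Plancherel identity give
\[
 |Q(u,v)|\lesssim\|u\|_\xi\|v\|_\xi,\qquad \im Q(u,u)\ge c\eta\|u\|_\xi^2\quad\text{for }u\in H^1(\Rm).
\]
Coercivity holds on $H^1_0$ of a half-line by extension by zero. We apply the Lax--Milgram lemma with the lift $s\mapsto e\exp(-\jx|s-y|)$. This gives a unique solution, with $\|u\|_\xi\lesssim\jx^{1/2}|e|$. The first row shows that $p\in H^1$. An integration by parts gives
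\[
 Q_{(y,\infty)}(u,v)=i(M_+e,v(y)),\qquad Q_{(-\infty,y)}(u,v)=-i(M_-e,v(y)).
\]
Taking a lift for $v$ yields $|M_\pm|\lesssim\jx$. Gluing the two solutions and taking $v=u$ yields
\[
 \re((M_+-M_-)e,e)=\im Q(u,u)\ge c\eta\jx|e|^2 .
\]
Since $M_\pm$ only depends on the profile on its own side of $y$, the two profiles may differ. The bounds on $Q$ persist under complex perturbations of $(\xi,C)$ of size $c\eta^3$. The solutions are holomorphic in these parameters, and Cauchy estimates complete (i).

Suppose that the coefficients of such forms $Q_n$ converge boundedly and almost everywhere to those of $Q$. Then $Q_n(u_n-u,\cdot)=(Q-Q_n)(u,\cdot)$ tends to $0$ in the dual of $H^1_0$. Hence $u_n\to u$ in $H^1$ and the Weyl matrices converge. So do their derivatives in the holomorphic parameters. Applied to translates of $B$, this proves (ii).

For (iii), rescale the variable as $y+s/R$. Then $R^{-1}M_\pm$ is the Weyl matrix of the form with $\xi=\pm1$, coefficients $C(y+s/R)$, and $(C_{11},C_{12},C_{21})$ replaced by $(R^{-2}C_{11},R^{-1}C_{12},R^{-1}C_{21})$. These forms are uniformly bounded and coercive on $H^1$, and so is their limit. For $\xi=1$, the limit is the form of \eqref{eq:static}. This proves the properties of $\mu_\pm$ stated in section \ref{sec:main}. The case $\xi=-1$ reduces to it by $(u(s),\psi_2(s))\mapsto(u(-s),-\psi_2(-s))$.
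\end{proof}

\paragraph{An exact identity at finite cut-off.}
Let $U=(u,p)$, $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\mT=T^*(\xi A_1+B-z)T$, so that $L=(J\oplus0)D_y+\mT$. By \eqref{eq:normal}, the $ww$ block of $\mT$ is the invertible matrix $C_{ww}$, independent of $\xi$. Define
\[
 S=\mT_{UU}-\mT_{Uw}C_{ww}^{-1}\mT_{wU},\quad X=-JS,\quad \mE=\begin{pmatrix}1\\-C_{ww}^{-1}\mT_{wU}\end{pmatrix},\quad \mE^\sharp=\big(1,\,-\mT_{Uw}C_{ww}^{-1}\big).
\]
Eliminating $w$ gives, for any variation $\delta$ of the parameters,
\begin{equation}\label{eq:schur}
 L^{-1}=\mE\,(D_y-X)^{-1}J\,\mE^\sharp+0\oplus C_{ww}^{-1},\qquad \delta S=\mE^\sharp\,\delta\mT\,\mE .
\end{equation}
The graphs of $M_\pm$ are invariant under the flow of $D_yU=XU$. Hence
\begin{equation}\label{eq:frame}
 D_yF=XF-FZ,\qquad F=\begin{pmatrix}1&1\\M_+&M_-\end{pmatrix},\quad Z={\rm Diag}(Z_+,Z_-),\quad Z_\pm=-S_{21}-S_{22}M_\pm .
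\end{equation}
Equivalently, $M_\pm$ are Lipschitz solutions of the Riccati equation
\begin{equation}\label{eq:riccati}
 D_yM={\rm Ric}(M):=MS_{22}M+MS_{21}-S_{12}M-S_{11}.
\end{equation}
With $\Sigma={\rm Diag}(1_q,-1_q)$ and $W=M_+-M_-$, define
\[
 h=-\tfrac i2\tr\Sigma Z=\tfrac i2\tr S_{22}W,\qquad \alpha=\tfrac12\tr\Sigma F^{-1}dF=\tfrac12\tr W^{-1}d(M_++M_-).
\]
A superscript $0$ indicates the same objects for a constant profile.

\begin{lemma}\label{lem:exact}
As $\eps\to0$, the trace in \eqref{eq:sigma}, multiplied by $2\pi$, converges to
\[
 \Big\langle\varphi',\ \int_{-Y}^Y\big[h\big]_{\xi=-R}^{\xi=R}\,dy-\Big[\int_{-R}^R\alpha(\partial_\xi)\,d\xi\Big]_{y=-Y}^{y=Y}\Big\rangle .
\]
\end{lemma}
\begin{proof}
Since $\int P'=1$, the quantity in question equals
\[
 \int_{-R}^R\Big\langle\varphi',\ \Tr\big(\rho(\eps D_y)1_{|y|\le Y}\,\partial_\xi\mT\,L^{-1}\big)\Big\rangle d\xi .
\]
We insert \eqref{eq:schur}. The multiplication operator $0\oplus C_{ww}^{-1}$ contributes nothing, because the $ww$ block of $\partial_\xi\mT$ vanishes.

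For $\pm(y-y')>0$, the kernel of $(D_y-X)^{-1}$ is $\pm i$ times the solution that decays at $\pm\infty$ and equals $\frac12(1\pm F\Sigma F^{-1})$ at $y'$. This kernel is $\lesssim_R1$ by Lemma \ref{lem:weyl} and its proof. The mean of its two limits on the diagonal is $\frac i2F\Sigma F^{-1}$. The operators $\rho(\eps D_y)1_{|y|\le Y}$ and $1_{|y|\le Y}(D_y-X)^{-1}$ are Hilbert--Schmidt, so the remaining trace is the double integral of the product of the kernels. The kernel of $\rho(\eps D_y)$ is an even approximation of the identity. For fixed $R$ and $Y$, the trace thus has the tempered limit $\int_{-Y}^Yj\,dy$, where
\[
 j=\tfrac i2\tr\big(\partial_\xi S\,F\Sigma F^{-1}J\big)=-\tfrac i2\tr\big(\Sigma F^{-1}\partial_\xi X\,F\big).
\]
At $\bar z$ the kernel is replaced by its adjoint, and the limit by its complex conjugate.

Let $\Lambda=F^{-1}\partial_\xi F$. Differentiating \eqref{eq:frame} in $\xi$ gives $F^{-1}\partial_\xi X\,F=\partial_\xi Z+D_y\Lambda+[\Lambda,Z]$. Since $\Sigma$ commutes with $Z$, we find $j=\partial_\xi h-\partial_y\alpha(\partial_\xi)$. It remains to integrate.
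\end{proof}

\paragraph{Freezing the coefficients.}
We now compare $h(y)$ with $h^0(B(y))$. Both are of order $|\xi|$, but the integral of their difference has a limit.

\begin{lemma}\label{lem:freeze}
The limit $\mJ(\xi)=\lim_{Y\to\infty}\int_{-Y}^Y(h-h^0)\,dy$ exists. Moreover, $|\tau_j|\lesssim|B_j^+-B_j^-|$ and
\[
 \lim_{R\to\infty}\Big[\mJ(\xi)-\int_\Gamma\alpha^0\Big]_{\xi=-R}^{\xi=R}=\sum_j\tau_j .
\]
Both limits are tempered.
\end{lemma}
\begin{proof}
For any $M,M'$,
\[
 {\rm Ric}(M)-{\rm Ric}(M')=(M-M')(S_{22}M+S_{21})+(M'S_{22}-S_{12})(M-M').
\]
When $M-M'$ is invertible, it follows that
\[
 \tr(M-M')^{-1}\big({\rm Ric}(M)-{\rm Ric}(M')\big)=\tr\big(S_{22}(M+M')+S_{21}-S_{12}\big).
\]
The frozen matrices $M^0_\pm=M^0_\pm(B(y),\xi)$ satisfy ${\rm Ric}(M^0_\pm)=0$. Define
\[
 W_+=M_+-M^0_-,\qquad W_-=M^0_+-M_- .
\]
By Lemma \ref{lem:weyl}(i), $\re W_\pm\ge c\eta\jx$. We apply the trace identity to the pairs $(M_+,M^0_-)$ and $(M^0_+,M_-)$, and subtract from each the identity for $(M^0_+,M^0_-)$. This gives
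\[
 \tr W_\pm^{-1}D_yM_\pm=\pm\tr S_{22}(M_\pm-M^0_\pm),
\]
and therefore
\[
 2(h-h^0)=\tr W_+^{-1}\partial_yM_++\tr W_-^{-1}\partial_yM_- .
\]

The functions $W_\pm$ have locally bounded variation in $y$. Let $d^c$ denote the non-atomic part of the derivative. We apply the chain rule \cite[Theorem 3.96]{AFP} to $\log\det W_+-\log\det W_-$. This function is $\lesssim1$ and tends to $0$ as $|y|\to\infty$, by Lemma \ref{lem:weyl}(ii). We obtain
\begin{equation}\label{eq:J}
 2\mJ(\xi)=\int\tr\big(W_+^{-1}d^cM^0_-+W_-^{-1}d^cM^0_+\big)+\sum_j\big[\log\det W_--\log\det W_+\big]_{y_j^-}^{y_j^+}.
\end{equation}
The matrices with real part at least $c\eta\jx$ form a convex set. By Lemma \ref{lem:weyl}(i), the integrand in \eqref{eq:J} is thus $\lesssim|d^cB|$ and the $j$th term is $\lesssim|B_j^+-B_j^-|$, uniformly in $\xi$. The same argument bounds $\tau_j$.

We may therefore pass to the limit with Lemma \ref{lem:weyl}(iii). As $\xi\to\pm\infty$, the integral in \eqref{eq:J} converges to $\pm\int\vartheta(d^cB)$. The $j$th term converges to
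\[
 2\ell(B_j^\mp,B_j^\pm)-\ell(B_j^+,B_j^+)-\ell(B_j^-,B_j^-).
\]
Finally, $\int_\Gamma\alpha^0\to\pm\frac12\int_\Gamma\vartheta$. The integral $\int_\Gamma\vartheta$ is the sum of $\int\vartheta(d^cB)$ and of the integrals over the segments $[B_j^-,B_j^+]$. The result follows from \eqref{eq:tau}.
\end{proof}

\paragraph{From Weyl matrices to symbols.}
Let $G=(a-z)^{-1}$ and define the three-form
\[
 \Theta(X_1,X_2,X_3)=\tfrac i2\tr\big(X_1GX_2GX_3G-X_1GX_3GX_2G\big).
\]
It is a multiple of $\tr(G\,da)^3$ and hence is closed. Cartan's formula for the translation $a\to a-z$ gives $\partial_z\Theta=-d\,\Theta(1,\cdot,\cdot)$. For $g\in C_c^\infty$, the pairing $\pair g{(\lambda-z)^{-2}(\lambda'-z)^{-1}}$ is the divided difference $g[\lambda,\lambda,\lambda']$. Expanding in an eigenbasis of $a$, we deduce that
\begin{equation}\label{eq:dOmega}
 \Omega^a_g=\pair g{\Theta(1,\cdot,\cdot)},\qquad d\Omega_g=\pair{g'}{\Theta}.
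\end{equation}
The second identity also holds for $g=\varphi$, since it only involves $g$ near the spectrum of $a$.

\begin{lemma}\label{lem:symbol}
For constant profiles $B=B_t$,
\[
 \partial_\xi h^0=\frac1{2\pi}\,\pv\int_\Rm\tr A_1G\,d\zeta,\qquad d\alpha^0(\partial_\xi,\partial_t)=\frac1{2\pi}\int_\Rm\Theta(A_1,\dot B,A_2)\,d\zeta .
\]
For fixed $R$ and $|\xi|\le R$, both integrals are tempered limits of integrals over $[-\zeta_0,\zeta_0]$.
\end{lemma}
\begin{proof}
Let $\varrho=(\zeta-X)^{-1}$. By \eqref{eq:schur}, $T^{-1}GT^{-*}=\mE\varrho J\mE^\sharp+0\oplus C_{ww}^{-1}$, so that $|\varrho|\lesssim1$. From $\zeta\varrho=1+X\varrho$ we get $|\varrho-\zeta^{-1}|\lesssim_R\zeta^{-2}$ for $|\zeta|\ge1$, which gives the stated convergence. We have $X=FZF^{-1}$, and the spectrum of $Z_\pm$ lies in $\pm\im\zeta>0$. Thus
\[
 \pv\int\varrho\,d\zeta=i\pi F\Sigma F^{-1},\qquad \int\varrho^2d\zeta=0 .
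\]
Since $\tr A_1G=-\tr(\partial_\xi X\,\varrho)$, the first formula follows.

Let $\delta,\delta'$ be two variations of $(\xi,t)$. We use $GA_2G=-\partial_\zeta G$ and \eqref{eq:schur}. The term that contains $C_{ww}^{-1}$ is linear in $\varrho^2$ and integrates to zero. Therefore
\[
 \int\tr(\delta a\,G\,\delta'a\,GA_2G)\,d\zeta=\int\tr(\delta X\,\varrho\,\delta'X\,\varrho^2)\,d\zeta .
\]
We conjugate by $F$, so that $\varrho$ becomes $(\zeta-Z)^{-1}$ and $\delta X$ becomes $\delta Z+[\Lambda,Z]$, with $\Lambda=F^{-1}\delta F$. Define $\Lambda'$ similarly. The diagonal blocks of $\delta X,\delta'X$ give terms that decay like $\zeta^{-3}$ and have all their poles in one half-plane. These integrate to zero, and we may replace $\Lambda,\Lambda'$ by their off-diagonal parts. Using $\varrho[\Lambda,Z]\varrho=[\Lambda,\varrho]$ for $\Lambda$ and $\Lambda'$,
\[
 \tr\big([\Lambda,Z]\varrho[\Lambda',Z]\varrho^2\big)=\tr\big([\Lambda,Z]\Lambda'\varrho^2\big)+\tr\big(\varrho[\Lambda,\Lambda']\big).
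\]
The integral is thus $i\pi\tr\Sigma[\Lambda,\Lambda']$, which does not depend on the diagonal parts of $\Lambda,\Lambda'$. Since $\delta\Lambda'-\delta'\Lambda=-[\Lambda,\Lambda']$, it equals $-2\pi i\,d\alpha^0(\delta,\delta')$. Antisymmetrizing in $(\delta,\delta')$ gives the second formula.
\end{proof}

\begin{lemma}\label{lem:large}
Uniformly for $B$ on $\Gamma$, the matrix $\varphi(a)$ is smooth in $(|k|^{-1},\theta)$ up to $|k|^{-1}=0$. As $|k|\to\infty$, we have $\varphi'(a)\to\varphi'(b)$ and, for $v\in\Rm^2$,
\begin{align}
 \tr\varphi(a)&=q+\tr\varphi(b)-|k|^{-1}\tr\big(\varphi'(b)BA^+B\big)+O(|k|^{-2}),\label{eq:trlarge}\\
 \Omega^a_\varphi(\dot B,A(v))&=\fa\,d\theta(v)+O(|k|^{-2}|v|).\label{eq:Omlarge}
\end{align}
\end{lemma}
\begin{proof}
Let $s=|k|^{-1}$. For small $s$, the matrix $a$ has $q$ eigenvalues of order $|k|$, $q$ of order $-|k|$, and $r$ bounded by $\sup|B|$. Write $\varphi=g+\varphi_\infty$, with $g\in C_c^\infty$ and $\varphi_\infty=0$ on $(-\infty,\sup|B|+1]$. For small $s$, we have $\varphi_\infty'(a)=0$, and $\varphi_\infty(a)$ is the projector associated with the $q$ largest eigenvalues. It is a smooth function of $(\theta,sB)$. It contributes $q$ to \eqref{eq:trlarge} and $O(s^2|v|)$ to \eqref{eq:Omlarge}.

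For $z$ in a bounded set, the block of $a-z$ on $\Ran(1-\Pi)$ has an inverse $sA^++O(s^2)$, which is smooth in $(s,\theta)$. The Schur complement $b-z-s\Pi BA^+B\Pi+O(s^2)$ is smooth too. Its inverse is a block of $G$ and so is bounded by $\eta^{-1}$. Hence $G$ is smooth up to $s=0$, each derivative is $\lesssim1$, and $G|_{s=0}=\mG:=(b-z)^{-1}$. Also,
\[
 \tr G=\tr\mG+s\big(\tr A^++\tr\mG^2BA^+B\big)+O(s^2).
\]
Pairing with $g$ and using $\pair g{\mG^2}=-\varphi'(b)$ gives \eqref{eq:trlarge} and the statements on $\varphi(a)$ and $\varphi'(a)$.

By \eqref{eq:dOmega} and $GA(v)G=-\partial_vG$,
\[
 \Omega^a_g(\dot B,A(v))=\tfrac i2\big\langle g,\tr\dot B[G,\partial_vG]\big\rangle=\tfrac i2\big\langle g,\tr\dot B[\mG,\partial_\theta\mG]\big\rangle\,d\theta(v)+O(s^2|v|).
\]
With $\Pi'=\partial_\theta\Pi$, we have $\Pi\Pi'\Pi=0$ and $\partial_\theta\mG=\Pi'\mG+\mG\Pi'-\mG(\nabla_\theta b)\mG$. Hence
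\[
 [\mG,\partial_\theta\mG]=\big(\mG(\nabla_\theta b)\mG^2-\mG^2(\nabla_\theta b)\mG\big)+\big(\mG^2\Pi'-\Pi'\mG^2\big).
\]
These two terms produce the two terms of $\fa$ in \eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:symbol} and $\tr A_1\varphi'(a)=\partial_\xi\tr\varphi(a)$,
\begin{equation}\label{eq:dyn}
 \big\langle\varphi',[h^0]_{-R}^R\big\rangle=\frac1{2\pi}\,\pv\int\big(\tr\varphi(a(R,\zeta))-\tr\varphi(a(-R,-\zeta))\big)\,d\zeta .
\end{equation}
This vanishes in both bulks, where $\varphi'(a)=0$. We now let $Y\to\infty$ in Lemma \ref{lem:exact}, using Lemmas \ref{lem:weyl}(ii) and \ref{lem:freeze}. The limit is
\[
 2\pi\sigma_R:=\Big\langle\varphi',\ \int_{-y_0}^{y_0}[h^0]_{-R}^R\,dy+[\mJ]_{-R}^R-\Big[\int_{-R}^R\alpha^0(\partial_\xi)\,d\xi\Big]_{B^S}^{B^N}\Big\rangle .
\]
We apply Lemma \ref{lem:freeze}, the Stokes theorem on $[-R,R]\times[0,1]$, Lemma \ref{lem:symbol} and \eqref{eq:dOmega}. As $R\to\infty$,
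\begin{align*}
 2\pi\sigma_R={}&\int_{-y_0}^{y_0}\big\langle\varphi',[h^0]_{-R}^R\big\rangle\,dy+\frac1{2\pi}\int_\Rm\int_0^1\!\int_{-R}^Rd\Omega_\varphi(\partial_\xi,\partial_t,\partial_\zeta)\,d\xi\,dt\,d\zeta\\
 &+\sum_j\pair{\varphi'}{\tau_j}+o(1).
\end{align*}
The series converges absolutely by Lemma \ref{lem:freeze}.

For the first term, we insert \eqref{eq:trlarge} into \eqref{eq:dyn}. Under $k\to-k$, the symbol $b$ is even and $A^+$ is odd. On the line $\xi=R$, we have $d\zeta/|k|=d\theta/\cos\theta$ and $\int|k|^{-2}d\zeta=\pi/R$. The first term therefore equals $\fD+O(R^{-1})$.

For the second term, we use the Stokes theorem on $[-R,R]\times[0,1]\times[-\zeta_0,\zeta_0]$ and let $\zeta_0\to\infty$. By \eqref{eq:Omlarge}, the faces $\zeta=\pm\zeta_0$ contribute $O(R/\zeta_0)$, which tends to $0$. The faces $\xi=\pm R$ contribute $\fA+O(R^{-1})$, since together they cover the circle of directions once with the positive orientation. On the faces $t=0$ and $t=1$,
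\[
 \Omega_\varphi(\partial_\zeta,\partial_\xi)=i\tr\mP[\partial_\xi\mP,\partial_\zeta\mP].
\]
This is $O(|k|^{-3})$ because $\mP$ is smooth in $(|k|^{-1},\theta)$. These two faces contribute $I_{BD}+o(1)$, and \eqref{eq:main} follows.
\end{proof}

\paragraph{Spectral flow and quantization.}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
(a) For $z=E\in I$, the matrix $C_{ww}$ is congruent to $b(B(y),\frac\pi2)-E$. It is boundedly invertible, since the set of values $B(y^\pm)$ is compact. Eliminating $w$ reduces $L$ to $D_y-X$, with $X$ bounded and constant near $\pm\infty$. By (H3), these two constant matrices have no real eigenvalue. Thus $D_y-X$ is Fredholm, and $\hat H(\xi)$ has discrete spectrum near $I$.

By analytic perturbation theory, $\varphi'(\hat H(\xi))$ has finite rank and is smooth in $\xi$ in trace norm. In terms of the analytic branches $E_n(\xi)$,
\[
 2\pi\sigma_R=\int_{-R}^R\sum_n\varphi'(E_n(\xi))E_n'(\xi)\,d\xi=\int\varphi'(E)\,{\rm SF}_R(E)\,dE .
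\]

(b) Wave packets translated to $\pm\infty$ show that $\mR$ contains the eigenvalues of all $b(B(y^\pm),\theta)$, so that (a) applies. We claim that $I$ does not meet the spectrum of $\hat H(\xi)$ for large $|\xi|$.

Fix $y_*$. By scaling, the compression to $\Ran\Pi_\xi$ of the step profile at $y_*$ has a spectrum that only depends on the sign of $\xi$. Let $\delta_*>0$ be the distance from $I$ to these two spectra. On a neighborhood of $y_*$, $B$ differs from the step profile by at most $\delta_*/2$. Finitely many such neighborhoods, two of which are half-lines, cover $\Rm$. Let $\sum\chi_i^2=1$ be a subordinate smooth partition of unity. Since $|\partial_\zeta\Pi|\le C/|\xi|$ and $\chi_i'\in C_c^\infty$, we have $\|[\Pi_\xi,\chi_i]\|\le C/|\xi|$. For $v\in\Ran\Pi_\xi$ and $E\in I$, this gives
\[
 \|\chi_i\Pi_\xi(B-E)v\|\ge\tfrac12\delta_i\|\chi_iv\|-C|\xi|^{-1}\|v\| .
\]
Summing squares, $\|\Pi_\xi(B-E)v\|\ge c\|v\|$ for large $|\xi|$. For $\psi$ in the domain of $\hat H(\xi)$, we also have
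\[
 \|(1-\Pi_\xi)\psi\|\le C|\xi|^{-1}\big(\|(\hat H-E)\psi\|+\|\psi\|\big),\qquad \Pi_\xi(\hat H-E)\psi=\Pi_\xi(B-E)\psi .
\]
Hence $\|\psi\|\le C\|(\hat H-E)\psi\|$ for large $|\xi|$, which is the claim.

It follows that ${\rm SF}_R(E)$ is constant for $E\in I$ and large $R$. Also, $\xi\mapsto\varphi'(\hat H(\xi))$ is smooth and compactly supported with trace-class values. Thus $\varphi'(H)=\int\chi(D_x)e^{isD_x}\otimes n(s)\,ds$, with $\chi\in C_c^\infty$ and $n$ integrable in trace norm. Since $P'(x)\chi(D_x)$ is trace-class, so is $i[H,P]\varphi'(H)$.

(c) Here $\varphi'(b)=0$ along $\Gamma$, so that $\fD=0$ for every profile with path $\Gamma$. Apply (b) and \eqref{eq:main} to a continuous profile that runs through $\Gamma$. This shows that $I_{BD}+\fA$ is an integer. Then apply them to a profile that runs through $\Gamma$ and jumps over the $j$th segment only. This shows that $\pair{\varphi'}{\tau_j}$ is an integer.
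\end{proof}

\paragraph{Locality.}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $G_t=(H+tV-z)^{-1}$ for $0\le t\le1$. For some $\delta>0$, $V$ is supported in $\mU=\{|y|\le y_0,\ {\rm dist}(x,[x_1,x_2])\ge\delta\}$. We first show that, in trace norm,
\begin{equation}\label{eq:tracenorm}
 \|P'G_t1_\mU\|_1\lesssim1 .
\end{equation}

Let $\chi\in C_c^\infty(\Rm^2)$. In the normal form \eqref{eq:normal}, the commutator $[H,\chi]$ is off-diagonal. The second block row of the equation and the injectivity of $d(k)$ show that the $u$ components of $T^{-1}G_t$ and $T^{-1}G_t^*$ map $L^2$ to $H^1(\Rm^2)$, with norm $\lesssim1$. Each of the two terms in $G_t[H,\chi]G_t$ contains such a component, or its adjoint, next to a compactly supported function. The embedding of $H^1(\Rm^2)$ into $L^2$ of a bounded set belongs to the Schatten class $\mathfrak S_3$. Hence $\|G_t[H,\chi]G_t\|_3\lesssim1$.

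Let $K=[x_1,x_2]\times[n,n+1]$ and $K'=\mU\cap\{l\le x<l+1\}$ for integers $n,l$. Choose $\chi_0,\dots,\chi_6\in C_c^\infty$ supported within $\delta/2$ of $K$, with $\chi_0=1$ on $K$ and $\chi_{i+1}=1$ on the support of $\chi_i$. We take them to be translates of fixed functions. Since $\chi_iG_t1_{K'}=G_t[H,\chi_i]\chi_{i+1}G_t1_{K'}$,
\[
 \chi_0G_t1_{K'}=G_t[H,\chi_0]\,G_t[H,\chi_1]\cdots G_t[H,\chi_5]\ \chi_6G_t1_{K'} .
\]
This product contains three factors in $\mathfrak S_3$. Conjugating $H$ by exponential weights gives the Combes--Thomas bound $\|\chi_6G_t1_{K'}\|\le C\eta^{-1}e^{-c\eta\,{\rm dist}(K,K')}$. Summing over $n$ and $l$ proves \eqref{eq:tracenorm}.

It follows that $i[H,P](G_1-G_0)=-\int_0^1i[H,P]G_tVG_t\,dt$ is trace-class, with norm $\lesssim1$. By cyclicity,
\[
 \Tr\big(i[H,P]G_tVG_t\big)=\Tr\big(1_\mU G_t\,i[H,P]\,G_tV\big)=-i\Tr\big(1_\mU[G_t,P]V\big).
\]
On $L^2(\mU)$, multiplication by $P$ is an orthogonal projector that commutes with $V$. The last operator is off-diagonal with respect to this projector, so its trace vanishes. The same holds at $\bar z$. Pairing with $\varphi'$ concludes the proof.
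\end{proof}

\section{Applications}\label{sec:appli}

\paragraph{Isotropic systems.}
The formula simplifies in the presence of an angular momentum $\sJ$.

\begin{corollary}\label{cor:iso}
Assume that a Hermitian matrix $\sJ$ commutes with all $B(y)$, and that $A(\cos\theta,\sin\theta)=e^{-i\theta\sJ}A_1e^{i\theta\sJ}$. Then $\fD=0$ and
\[
 I_{BD}+\fA=\tr\sJ\varphi(B^S)-\tr\sJ\varphi(B^N)+\int_0^1\re\tr\big(\sJ\dot B\,\varphi'(b(B_t,0))\big)\,dt .
\]
\end{corollary}
\begin{proof}
The trace in \eqref{eq:D} is independent of $\theta$ and changes sign under $\theta\to\theta+\pi$, so it vanishes. Since $\partial_\theta a=i[a,\sJ]$, formula \eqref{eq:Omega} gives, for any variation $\delta a$,
\[
 \Omega^a_\varphi(\delta a,\partial_\theta a)=-\delta\tr\sJ\varphi(a)+\re\tr\big(\sJ\,\delta a\,\varphi'(a)\big).
\]
Integrating in $|k|$ in each bulk gives $I_{BD}=\big[\tr\sJ\varphi(a)|_{|k|=0}^{|k|=\infty}\big]_S^N$. By Lemma \ref{lem:large}, $\fA$ is the limit as $|k|\to\infty$ of the integral in $t$ of the same identity. The terms $\tr\sJ\varphi(a)$ at $|k|=\infty$ cancel in the sum.
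\end{proof}

\paragraph{Equatorial waves.}
Consider \eqref{eq:SW} with $f$ of bounded variation, $f^S<0<f^N$, and $I\subset(0,\min(|f^S|,f^N))$. Let $f_{jo}=\frac12(f(y_j^+)-f(y_j^-))$ be the half-jumps. We add $V={\rm Diag}(V_0,\sS)$, where $V_0(y)$ is a real scalar and $\sS(y)$ is a real symmetric $2\times2$ matrix. We assume that $V$ is continuous, compactly supported and of bounded variation, and that $\sS(y_j)=0$.

\begin{corollary}\label{cor:SW}
With $e_\theta=(-\sin\theta,\cos\theta)$ and $\Phi(y)=\frac1{2\pi}\int_0^{2\pi}\varphi'(e_\theta\cdot\sS(y)e_\theta)\,d\theta$,
\begin{equation}\label{eq:SWformula}
 2\pi\sigma_I=2-\int_\Rm\Phi\,df-\sum_j\big(\varphi(f_{jo})-\varphi(-f_{jo})\big).
\end{equation}
\end{corollary}
\begin{proof}
When $V=0$, Corollary \ref{cor:iso} applies with $\sJ=0\oplus\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$ and $B=-f\sJ$. There $b=0$ and $\fA=0$, so that $I_{BD}=[\varphi(f)-\varphi(-f)]_S^N=2$.

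In general, $\Pi$ projects onto $(0,e_\theta)$ and $b=e_\theta\cdot\sS e_\theta$ is a scalar, so that $\Omega^b_\varphi=0$. We find $\im\tr(\dot B(\partial_\theta\Pi)\varphi'(b))=\dot f\varphi'(b)$, whence $\fA=-\int\Phi\,df$. The matrix $B$ does not couple height and velocity, so $\Pi BA^+B\Pi=0$ and $\fD=0$.

On each jump segment, $\sS=0$. The solutions of \eqref{eq:static} are proportional to $e^{\mp y}$, and $\mu_\pm=\pm i/(z\pm f)$. Thus
\[
 \mu_+(f^+)-\mu_-(f^-)=\frac{2i(z+f_o)}{(z+f^+)(z-f^-)},\qquad \vartheta=\frac{df}z+d\log\frac{z-f}{z+f}.
\]
This gives $\tau_j=\log(z+f_{jo})-\log(z-f_{jo})-2f_{jo}/z$. We conclude with $\pair{\varphi'}{\log(z+c)}=\varphi(-c)$ and $\varphi'(0)=0$.
\end{proof}

When $V=0$ and no $|f_{jo}|$ lies in $I$, \eqref{eq:SWformula} is the formula of \cite{BY}. It is obtained here for profiles that are constant at infinity rather than unbounded.

For smooth $f$, we obtain a dichotomy. If $\Phi\equiv0$, then $2\pi\sigma_I=2$ for every $f$, however large $V$ is. Otherwise, $\Phi$ is compactly supported and hence not constant. There is then $g\in C_c^\infty$ with $\int\Phi g'\,dy\ne0$, and the current for $f+sg$ takes \emph{every real value} as $s$ varies.

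For $V={\rm Diag}(0,0,V_{33})$ and smooth $f$, Theorem \ref{thm:quant}(a) applies and no regularization in $y$ is needed. The integers ${\rm SF}_R(E)$ then converge, as distributions in $E$ on the positive gap, to
\[
 2-\frac1\pi\int_{V_{33}(y)>E}\frac{f'(y)\,dy}{\sqrt{E\,(V_{33}(y)-E)}} .
\]

Finally, take $f$ smooth and the compactly supported perturbation $\chi(x)V(y)$, with $\chi\in C_c^\infty$ equal to $1$ on an open interval. By Theorem \ref{thm:local}, $2\pi\sigma_I$ equals $2$ on both sides of the perturbation, and $2-\int\Phi f'\,dy$ on the sections where $\chi=1$. The edge current is thus not conserved along the equator.

\paragraph{Cold plasmas.}
For a fixed vertical wavenumber $k_z$ and $\mathbf k=(D_x,D_y,k_z)$, the model of \cite{QF,FB25} acts on $(\mathsf v,\sE,\sB)\in\Cm^9$ as
\[
 H=\begin{pmatrix}i\omega_c(y)\,e_z\times&-i\omega_p(y)&0\\ i\omega_p(y)&0&-\mathbf k\times\\0&\mathbf k\times&0\end{pmatrix}.
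\]
Here $\omega_c$ is the cyclotron frequency and $\omega_p$ the plasma frequency. Let $\omega=(\omega_c^2+\omega_p^2)^{1/2}$ be the upper hybrid frequency, and let $\epsilon_\pm=1-\omega_p^2/(z(z\mp\omega_c))$. In each bulk, let $n=n_+-n_-$, where $n_\pm$ is the number of roots above $I$ of
\[
 (E\mp\omega_c)(E^2-k_z^2)=\omega_p^2E .
\]

\begin{corollary}\label{cor:plasma}
Assume {\rm(H2)--(H3)} with $I\subset(0,\infty)$. Then
\[
 2\pi\sigma_I=n^S-n^N+\int_\Gamma\varphi'(\omega)\Big(\frac{\omega_c}\omega\,d\omega+\frac{\omega_p^2}{2\omega^2}\,d\omega_c\Big)+\sum_j\pair{\varphi'}{\tau_j},
\]
where
\[
 \tau_j=\log\frac{\epsilon_+(B_j^+)+\epsilon_-(B_j^-)}{\epsilon_+(B_j^-)+\epsilon_-(B_j^+)}-\int_{[B_j^-,B_j^+]}\frac{d(\epsilon_+-\epsilon_-)}{\epsilon_++\epsilon_-}.
\]
\end{corollary}
\begin{proof}
Hypothesis (H1) holds with $q=2$ and $r=5$. Corollary \ref{cor:iso} applies with $\sJ$ acting as $ie_z\times$ on each field. The above cubics are the characteristic equations of $B$ on $\{\sJ=\pm1\}$, so that $\tr\sJ\varphi(B)=n$ in each bulk.

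At $\theta=0$, the kernel of $A$ is spanned by the components $\mathsf v$, $\sE_x$ and $\sB_x$. The eigenvalues of $b$ are $0$ and $\pm\omega$. The unit eigenvector for $\omega$ has $(\mathsf v_x,\mathsf v_y,\sE_x)=2^{-1/2}(1,i\omega_c/\omega,i\omega_p/\omega)$. The expectation of $\sJ\,dB$ in this vector is
\[
 \frac12\Big(1+\frac{\omega_c^2}{\omega^2}\Big)d\omega_c+\frac{\omega_c\omega_p}{\omega^2}\,d\omega_p=\frac{\omega_c}\omega\,d\omega+\frac{\omega_p^2}{2\omega^2}\,d\omega_c .
\]

For the jumps, we take $u=(\sE_z,\sB_z)$ in \eqref{eq:normal}. Then $p$ is $(\sE_x,\sB_x)$ up to order and signs. The decaying solutions of \eqref{eq:static} are proportional to $e^{\mp y}$. They satisfy $\sE_y=\pm i\sE_x$, $\sB_y=\pm i\sB_x$ and, after elimination of $\mathsf v$,
\[
 \sB_z-k_z\sB_x=\pm iz\epsilon_\pm\sE_x,\qquad \sE_z-k_z\sE_x=\mp iz\sB_x .
\]

Up to a constant, $\ell(B,B')$ is the logarithm of the determinant with block columns $(1,\mu_+(B'))^t$ and $(1,\mu_-(B))^t$. Also $\vartheta=\tr\Sigma F^{-1}dF$ for the matrix $F$ with these columns at $B'=B$. Hence \eqref{eq:tau} is unchanged when the columns are multiplied on the left by a fixed invertible matrix, and on the right by invertible matrices that depend smoothly on their argument. The logarithms are continued along the segment. We may therefore replace $\mu_\pm$ by ${\rm Diag}(\pm iz\epsilon_\pm,\mp iz)$, which gives the stated $\tau_j$. Its logarithm is the principal one because $\im z\epsilon_\pm>0$.
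\end{proof}

For a continuous profile that does not meet the upper hybrid resonance, the current is the integer $n^S-n^N$, with no regularization of the model. At a jump, the zeros of the numerator and of the denominator in $\tau_j$ are the limiting frequencies of surface waves as $\xi\to+\infty$ and $\xi\to-\infty$. When $\omega_p$ is constant, they are the frequencies found in \cite{FB26}.

For a resonant example, take $\omega_c>0$ constant and $I\subset(\omega_c,|k_z|)$. Let $\omega_p$ go continuously from $0$ in the south to a large value in the north. Then $I$ is in a gap of the vacuum. It is also in a gap of the plasma, whose permittivity is negative definite on $I$. In both bulks $n_+=n_-=1$, and we obtain
\[
 2\pi\sigma_I=\int\varphi'(E)\,\frac{\omega_c}E\,dE .
\]
This plasma-vacuum edge thus carries the fractional current $\omega_c/E$ at frequency $E$, whatever the shape of the density ramp.

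\end{document}
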